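# Hyperdynamics in the thermodynamic limit: error bounds and boost factors independent of the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Voter's hyperdynamics for the overdamped Langevin equation. We prove an error bound with universal constants, valid in any dimension and at any temperature. It covers the relaxation times, the quasi-stationary exit rates of all sets, and the law of the whole state-to-state history. We use it to overcome the main limitation of the algorithm, which is the collapse of its boost factor in large systems. For lattice potentials of finite range with stable ground states, a version with one bias and one clock per cell has a boost of order $e^{b\beta}$ and a relative error $O(e^{-c\beta})$ on the slow rates, uniformly in the volume, whenever $b+c$ is below the lowest saddle energy. This range of $b$ cannot be enlarged in general. No weak coupling or Morse assumption is made. Elastic crystals, which have no phonon gap, are also treated.

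## 1. Introduction

This work concerns hyperdynamics [17], an algorithm designed to reach long time scales in molecular simulation. Two questions decide whether it can be used for a material: does it reproduce a long sequence of transitions, and can it remain both accurate and fast when the number of atoms is large? Section 1.1 describes the algorithm and what is known. Section 1.2 answers both questions in a simple setting.

### 1.1 Hyperdynamics, large systems and local clocks

Let $f$ be a smooth potential on a flat torus $\mathbb X$, and let $\beta>0$ be the inverse temperature. The overdamped Langevin dynamics
$$dX_t=-\nabla f(X_t)\,dt+\sqrt{2/\beta}\,dW_t \tag{1.1}$$
has generator $L=\beta^{-1}\Delta-\nabla f\cdot\nabla$ and is reversible for $\mu=Z^{-1}e^{-\beta f}dx$. At low temperature it spends almost all its time vibrating in wells.

Hyperdynamics simulates (1.1) with a raised potential $f+\delta f$, and counts $e^{\beta\delta f}$ units of physical time per unit of simulated time. The average gain is the boost factor $B=1/\mu(e^{-\beta\delta f})$. In physical time the generator is
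$$L^Mu=\beta^{-1}e^{\beta f}\operatorname{div}\big(e^{-\beta f}M\nabla u\big), \tag{1.2}$$
with the mobility $M=e^{-\beta\delta f}I$.

Lelièvre and Nier [11] justified the algorithm within the framework of quasi-stationary distributions [7]. They proved that, for one exit from a given domain, the exit rate and the exit point distribution are correct up to $O(e^{-c\beta})$. Eyring–Kramers formulas for the individual exit channels were obtained later [3, 10]; see the review [9]. These results concern a single exit, in the limit $\beta\to\infty$ at fixed dimension.

The restriction on the dimension matters. The bias must vanish whenever a transition is in progress somewhere, and in a large system this is always the case. Hence $B$ tends to one as the size grows (Proposition 6.2 gives a precise statement). Kim, Perez and Voter [5] proposed a local hyperdynamics to avoid this, and it is used in large simulations [14]. Its forces are not conservative, and its justification is heuristic and numerical. To our knowledge, no version of the algorithm has been proved accurate with a boost that survives the thermodynamic limit.

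We consider a different local version. Divide the sites into cells $Q$, and give each cell its own bias $\delta f_Q$, depending only on nearby sites. Set
$$L^M=\sum_Q e^{-\beta\delta f_Q}\Big(\beta^{-1}\Delta_Q-\nabla_Q(f+\delta f_Q)\cdot\nabla_Q\Big). \tag{1.3}$$
This is (1.2) with a block diagonal mobility, so $\mu$ is preserved exactly. Each cell runs Voter's algorithm on its own clock. At equilibrium, the simulated time needed in the cell $Q$ is divided by
$$B_Q=1/\mu(e^{-\beta\delta f_Q}).$$
Variable mobilities are well known as a tool for sampling $\mu$ [12, 15]. Here they must leave the slow dynamics unchanged.

### 1.2 The main results in a simple setting

Let $f$ be a translation invariant potential of finite range on a periodic lattice, whose ground states have a uniformly positive Hessian. Let $E_*>0$ be its lowest saddle energy, defined in Section 2. Fix $b,c>0$ with $b+c<E_*$. For large $\beta$ there are cells of side $O(\beta)$, local biases, and a time $T_*=O(\beta e^{(b+c)\beta})$ with the following properties. All constants are independent of the size of the lattice.

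1. Every cell has boost $B_Q\ge\frac12e^{b\beta}$.
2. Every relaxation time longer than $T_*$ is reproduced with relative error at most $3e^{-c\beta}$. The same holds for the quasi-stationary exit rate of every set, observed at a time resolution $T\ge T_*$.
3. For all $T\ge T_*$, the operator norm of $e^{TL}-e^{TL^M}$ on $L^2(\mu)$ is $O(e^{-c\beta})$.
4. Observe the system at equilibrium $n$ times, at resolution $T\ge T_*$, through any partition into $q$ states. The true and accelerated histories differ in total variation by at most
$$4e^{-c\beta/2}\sqrt{(1+n_*)\log(qn)},$$
where $n_*$ is the expected number of changes of state in the accelerated history.

We also treat initial laws far from equilibrium, and disordered potentials.

The scope of these statements is as follows. As in [11], the dynamics is overdamped, time is continuous, and efficiency is measured by the boost factor. For small $b$ the bias is given by a closed formula. For $b$ close to $E_*$, and for elastic crystals, it is defined through a probability for a finite subsystem, and we do not estimate the cost of evaluating it. We prove nothing about the scheme of [5]. The setting of [11], where one bias may cover several wells, is not a special case of ours.

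### 1.3 Outline of the article

Section 2 states the results. Section 3 proves the general error bound. It combines derivative formulas of Bismut type [4, 16] with semigroup interpolation [1], and charges the error to the dissipated entropy, an idea used for effective dynamics in [8]. Section 4 localizes the hypothesis of this bound by estimates of Lieb–Robinson type [13]. Section 5 constructs the biases. Section 6 discusses the hypotheses and optimality.

## 2. Assumptions and statements of the main results

### 2.1 The general error bound

Let $M$ be a smooth field of symmetric matrices with $\Theta^{-1}I\le M\le I$, and let $D=M^{-1}-I$ be the added friction. Denote by $X^M$ the diffusion generated by (1.2), and put $P_t=e^{tL}$, $P^M_t=e^{tL^M}$. Let $H=\operatorname{Hess}f$. The tangent flow $J_t$ of (1.1) solves $\dot J_t=-H(X_t)J_t$ with $J_0=I$.

For $s>0$, define the *memory* of a displacement $v$ at $x$ by
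$$\mathfrak m_s(x,v)=\inf_a\ s\,\mathbb E_x\int_0^s|a_t|^2dt .$$
The infimum is over bounded, progressively measurable controls such that the solution of
$$\dot w_t=-H(X_t)w_t-a_t,\qquad w_0=v, \tag{2.1}$$
satisfies $w_s=0$.

The memory is small when the dynamics damps $v$ by itself. Indeed, suppose $\|H\|\le K_1$ and let $\tau\le s-1$ be a stopping time. Taking $w_t=\chi^\tau_tJ_tv$ with $\chi^\tau_t=\min(1,(1+\tau-t)_+)$ gives
$$\mathfrak m_s(x,v)\le s\,e^{2K_1}\,\mathbb E_x|J_\tau v|^2. \tag{2.2}$$

Our assumption says that only forgotten directions are slowed down. It involves the unbiased dynamics only, over a short time $s$.

**Hypothesis 1.** For all $x$ and $y$, $\ \mathfrak m_s(x,D(x)^{1/2}y)\le\varepsilon|y|^2$.

One statement uses the following variant.

**Hypothesis 1′.** For all $x$ and $y$, $\ \mathbb E_x|J_sD(x)^{1/2}y|^2\le\varepsilon|y|^2$.

*Observation at resolution $T$* means observation at the points $T_1<T_2<\cdots$ of an independent Poisson process of mean spacing $T$. We set $T_0=0$. The observed chain has kernel $G=(I-TL)^{-1}$.

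For a measurable set $\Omega$ with $0<\mu(\Omega)<1$, write $1-T\lambda(\Omega)$ for the top eigenvalue of $1_\Omega G1_\Omega$. Its eigenfunction gives the quasi-stationary distribution in $\Omega$, from which the mean exit time is $1/\lambda(\Omega)$.

A *history* is a vector
$$\mathcal H=(\sigma_1,\dots,\sigma_{n-1},X_{T_n}),\qquad \sigma_j=\ell_j(\sigma_1,\dots,\sigma_{j-1},X_{T_j}),$$
where the $\ell_j$ are arbitrary measurable maps with finitely many values. A superscript $M$ denotes the same objects for $X^M$. We write $\operatorname{Ent}$ for relative entropy.

**Theorem 2.1.** *Assume Hypothesis 1, and put $\eta=2\varepsilon+\Theta s/T$.*

*(i) The nonzero eigenvalues of $-L$ and $-L^M$, in increasing order, satisfy*
$$\frac1{\lambda_j}\le\frac1{\lambda^M_j}\le\frac{1+2\varepsilon}{\lambda_j}+\Theta s .$$
*Moreover $\|P_T-P^M_T\|_{L^2(\mu)\to L^2(\mu)}\le C\eta$, with a universal constant $C$.*

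*(ii) For every $\Omega$, $\ \lambda^M(\Omega)\le\lambda(\Omega)\le(1+\eta)\lambda^M(\Omega)$.*

*(iii) Start both processes from a law $\nu$, and let $S$ be the Shannon entropy of $(\sigma_1^M,\dots,\sigma_{n-1}^M)$. The laws of $(T_1,\dots,T_n,\mathcal H)$ and $(T_1,\dots,T_n,\mathcal H^M)$ are at total variation distance at most*
$$2\sqrt{\eta\,\big(\operatorname{Ent}(\nu|\mu)+S\big)}.$$

*(iv) Assume Hypothesis 1′ instead. Observe at the times $T_j=jT$ with $T>s$, and let the accelerated process use the generator $L$ during each interval $[T_j-s,T_j]$. Then*
$$\operatorname{Ent}\big(\operatorname{Law}\mathcal H^M\,\big|\operatorname{Law}\mathcal H\big)\le\frac\varepsilon4\big(\operatorname{Ent}(\nu|\mu)+S\big).$$

If the labels take $q$ values and change $n_*$ times on average, then
$$S\le(1+n_*)\log(qn). \tag{2.3}$$
To see this, encode each run of equal labels by its value and its length. This is a prefix code on at most $qn$ symbols. Thus the error is governed by the number of transitions, and waiting times enter only through a logarithm.

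### 2.2 Extended systems

Let $\Lambda=(\mathbb Z/N\mathbb Z)^d$ with the sup distance, and let $\mathbb X=(\mathbb T^k)^\Lambda$, where $\mathbb T=\mathbb R/\mathbb Z$. For $A\subset\Lambda$, we write $H_A$ for the principal submatrix of $H$ and $v_A$ for the restriction of $v$, extended by zero.

**Hypothesis 2.** We have $\partial_i\partial_jf=0$ when $\operatorname{dist}(i,j)>1$. All partial derivatives of $f$ of orders one to three are bounded by $K\ge1$.

Any finite range reduces to range one by grouping sites.

An *$R$-partition* of $\Lambda$ is a product of partitions of $\mathbb Z/N\mathbb Z$ into intervals of $R$ to $2R$ points. We always assume $N\ge R$. For a cell $Q$, let $Q'$ and $Q''$ be the sets of sites within distance $R$ and $2R$ of $Q$. A bias $\delta f_Q$ is *local* if it depends only on the sites within distance $3R$ of $Q$. We use the mobility
$$M=I-\sum_Q(1-e^{-\beta\delta f_Q})\Pi_Q, \tag{2.4}$$
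where $\Pi_Qv=v_Q$, except in Theorem 2.4. From now on, constants never depend on $N$ or $\beta$, and thresholds for $\beta$ never depend on $N$.

The first result assumes nothing else about the landscape.

**Theorem 2.2.** *Assume Hypothesis 2 and let $\kappa>0$. There are $\gamma,b_0,\beta_0>0$, depending only on $d,k,K,\kappa$, such that the following holds for $\beta\ge\beta_0$ and $R=\lceil\beta\rceil$. Let $\delta f_Q:\mathbb X\to[0,b_0]$ be smooth functions which vanish unless*
$$H_{Q''}(x)\ge\kappa\quad\text{and}\quad\max_{i\in Q''}|\partial_if(x)|\le\gamma. \tag{2.5}$$
*Then Hypotheses 1 and 1′ hold with $\varepsilon=e^{-b_0\beta}$ and some $s\le\beta$.*

Theorem 2.1(iv) then applies far from equilibrium. Suppose that $\nu$ has Lebesgue density at most $e^{C\beta|\Lambda|}$, so that $\operatorname{Ent}(\nu|\mu)=O(\beta|\Lambda|)$. Record a label at every site, and let $n_*$ be the mean number of changes per site. By (2.3) and subadditivity of entropy, the relative entropy *per site* of the entire space-time history is
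$$O\big(e^{-b_0\beta}[\beta+(1+n_*)\log(qn)]\big).$$

To bound the boost from below, consider
$$f(x)=\sum_{i\in\Lambda}V\big((x_{i+j})_{j\in\{0,1\}^d}\big) \tag{2.6}$$
with a fixed smooth $V$. For $z\in(\mathbb T^k)^{\mathbb Z^d}$ and finite $A$, the forces $\partial_if(z)$, the matrix $H_A(z)$ and the *excess energy*
$$e_A(z)=\max\{f(z)-f(y):\ y=z\text{ outside }A\}$$
are well defined. Put $e(z)=\sup_Ae_A(z)$. A *ground state* is a configuration with $e(z)=0$. An *equilibrium* is a configuration at which all forces vanish. A family of configurations is *uniformly stable* if, for some $\kappa>0$, all its members satisfy $H_A\ge\kappa$ for all finite $A$.

**Hypothesis 3.** The potential has the form (2.6), and its ground states are uniformly stable.

The *lowest saddle energy* $E_*$ is the supremum of the numbers $E\ge0$ such that the equilibria with $e(z)\le E$ are uniformly stable.

**Theorem 2.3.** *Under Hypothesis 3, $E_*>0$ and the following statements hold for large $\beta$.*

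*(a) For every sufficiently small $b>0$, the local biases given by formula (5.2) satisfy the assumptions of Theorem 2.2 for a suitable $\kappa$, and $B_Q\ge\frac12e^{b\beta}$. Their partial derivatives of each order are bounded uniformly in $\beta$ and $N$.*

*(b) Let $b,c>0$ with $b+c<E_*$. There are $R,s=O(\beta)$ and smooth local biases with values in $[0,b]$ such that Hypothesis 1 holds with $\varepsilon=e^{-c\beta}$, and $B_Q\ge\frac12e^{b\beta}$.*

The statements of Section 1.2 follow from part (b), Theorem 2.1 and (2.3), with $\Theta=e^{b\beta}$ and $T_*=se^{(b+c)\beta}$.

A crystal without a substrate has acoustic phonons, so it violates Hypothesis 3. For such systems, let $\mathcal D(w)=\sum_{i\sim j}|w_i-w_j|^2$, summed over nearest neighbour bonds. Say that $x$ is *elastic on $A$* if
$$\kappa\,\mathcal D(w)\le w\cdot H(x)w\le\kappa^{-1}\mathcal D(w)\quad\text{for all $w$ supported in $A$.}$$

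**Hypothesis 4.** There are $\kappa\in(0,1]$ and $\gamma,c_1>0$ with the following property. For large $\beta$ and every $A\subset\Lambda$, the set of points within sup distance $\gamma$ of a configuration that is not elastic on $A$ has $\mu$-measure at most $|A|e^{-c_1\beta}$.

Long waves now have to keep their natural speed. Cut each cell into blocks with sides between $l$ and $2l$. Let $\Pi_Q$ be the orthogonal projection onto the vectors supported in $Q$ that have zero mean on each block.

**Theorem 2.4.** *Assume Hypotheses 2 and 4, and let $b>0$ be sufficiently small. Put $l=\lceil e^{b\beta}\rceil$ and $s=e^{5b\beta/\kappa^2}$. For large $\beta$ there are $R=O(s)$ and smooth local biases with values in $[0,b]$ such that Hypothesis 1 holds with $\varepsilon=e^{-b\beta}$, and $B_Q\ge\frac12e^{b\beta}$. The directions that are never slowed make up a fraction at most $l^{-d}$ of all directions.*

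## 3. Gradient estimates and proof of Theorem 2.1

Write $\Gamma(u)=\beta^{-1}|\nabla u|^2$ and $\Gamma_D(u)=\beta^{-1}|D^{1/2}\nabla u|^2$. Then $\Gamma_D\le\Theta\Gamma$ and $L(u^2)=2uLu+2\Gamma(u)$. Integrals over $\mathbb X$ are taken with respect to $\mu$.

### 3.1 A priori gradient estimates

**Lemma 3.1.** *Assume Hypothesis 1. Let $u$ be a smooth solution of $(\partial_t+L)u=0$ on $[0,s]$, and put $\mathcal V=P_s(u_s^2)-u_0^2$. Then*
$$\Gamma_D(u_0)\le\frac{\varepsilon}{2s}\mathcal V .$$
*If $|u|\le\frac12$, the same bound holds for $\Gamma_D(P_r(u_r^2))$, for every $r\in[0,s]$.*

*Proof.* Let $a$ be an admissible control for $(x,v)$. Since $(\partial_t+L)\nabla u=H\nabla u$, Itô's formula and (2.1) show that
$$\nabla u_t(X_t)\cdot w_t+\int_0^t\nabla u_{t'}(X_{t'})\cdot a_{t'}\,dt' \tag{3.1}$$
is a martingale. Hence $\nabla u_0(x)\cdot v=\mathbb E\int_0^s\nabla u_t(X_t)\cdot a_t\,dt$. Itô's isometry gives $\mathbb E\int_0^s|\nabla u_t(X_t)|^2dt=\frac\beta2\mathcal V(x)$. By Cauchy–Schwarz,
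$$|\nabla u_0(x)\cdot v|^2\le\frac{\beta}{2s}\,\mathcal V(x)\,\mathfrak m_s(x,v).$$
Taking $v=D(x)^{1/2}y$ proves the first claim.

For the second, let $h_t=P_{r-t}(u_r^2)$. Use (3.1) for $h$ on $[0,r]$, the identity $\nabla h_r=2u_r\nabla u_r$, and (3.1) for $u$ on $[r,s]$. This gives $\nabla h_0(x)\cdot v=\mathbb E\int_0^s\omega_t\cdot a_t\,dt$, where
$$\omega_t=\nabla h_t(X_t)\ \text{ for }t\le r,\qquad \omega_t=2u_r(X_r)\nabla u_t(X_t)\ \text{ for }t>r.$$
The square function is 1-Lipschitz on $[-\frac12,\frac12]$, so
$$\mathbb E\int_0^r|\omega_t|^2dt=\tfrac\beta2\operatorname{Var}\big(u_r(X_r)^2\big)\le\tfrac\beta2\operatorname{Var}\big(u_r(X_r)\big)=\mathbb E\int_0^r|\nabla u_t(X_t)|^2dt.$$
Also $|\omega_t|\le|\nabla u_t(X_t)|$ for $t>r$. Thus $\mathbb E\int_0^s|\omega_t|^2dt\le\frac\beta2\mathcal V(x)$, and we conclude as before. ∎

### 3.2 Relaxation times and exit rates

Let $\mathcal A=-L$ and $\mathcal A_M=-L^M$, acting on functions of mean zero. We claim that
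$$\mathcal A^{-1}\le \mathcal A_M^{-1}\le(1+2\varepsilon)\mathcal A^{-1}+\Theta s. \tag{3.2}$$
The first inequality follows from $M\le I$. For the second, let $u$ be smooth. Lemma 3.1 and the spectral theorem give
$$\int\Gamma_D(P_su)\le\frac\varepsilon{2s}\big(\|u\|^2-\|P_su\|^2\big)\le\varepsilon\langle u,\mathcal Au\rangle .$$
Since $(1-e^{-y})^2\le y/2$ for $y\ge0$, we also have $\int\Gamma_D(u-P_su)\le\frac12\Theta s\|\mathcal Au\|^2$. Therefore
$$\int\Gamma_D(u)\le2\varepsilon\langle u,\mathcal Au\rangle+\Theta s\|\mathcal Au\|^2.$$
Put $g=\mathcal Au$ and $\varphi=\mathcal A_M^{-1}g$. By Cauchy–Schwarz,
$$\langle g,\varphi\rangle=\beta^{-1}\!\int M^{-1/2}\nabla u\cdot M^{1/2}\nabla\varphi\le\Big(\langle u,\mathcal Au\rangle+\int\Gamma_D(u)\Big)^{1/2}\langle g,\varphi\rangle^{1/2}.$$
This proves (3.2). The eigenvalue bounds in (i) follow by the min-max principle.

On functions of mean zero, $(I-G)^{-1}=I+(T\mathcal A)^{-1}$. So (3.2) yields
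$$I-G^M\le I-G\le(1+\eta)(I-G^M). \tag{3.3}$$
Both operators vanish on constants, so (3.3) holds on all of $L^2(\mu)$. Minimizing the Rayleigh quotients over functions supported in $\Omega$ proves (ii).

By (3.3), $\|G^M-G\|\le\eta$. For $z$ at distance one from $[0,\infty)$,
$$(z-T\mathcal A)^{-1}-(z-T\mathcal A_M)^{-1}=\frac{1+T\mathcal A}{z-T\mathcal A}\,(G^M-G)\,\frac{1+T\mathcal A_M}{z-T\mathcal A_M},$$
which has norm at most $(2+|z|)^2\eta$. Integrating against $e^{-z}/(2\pi i)$ along this contour completes the proof of (i).

### 3.3 Histories

Let $\rho\ge0$ with $\int\rho\log\rho<\infty$. Put $\rho_t=P^M_t\rho$, and introduce the entropy dissipation
$$\mathcal I(t)=-\frac d{dt}\int\rho_t\log\rho_t=\beta^{-1}\int\frac{\nabla\rho_t\cdot M\nabla\rho_t}{\rho_t}.$$

**Lemma 3.2.** *Let $\Phi$ be smooth in space and $C^1$ in time on $[0,\tau]$. Suppose that $\Xi=(\partial_t+L)\Phi\ge0$ and $\Gamma_D(\Phi_t)\le4\theta(t)\Xi_t$. Then*
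$$\int\Phi_\tau\rho_\tau\ge\int\Phi_0\rho-\int_0^\tau\theta(t)\mathcal I(t)\,dt .$$

*Proof.* We may assume $\rho\ne0$, so that $\rho_t$ is smooth and positive for $t>0$. Then
$$\frac d{dt}\int\Phi_t\rho_t=\int\Xi_t\rho_t+\beta^{-1}\int\nabla\Phi_t\cdot(I-M)\nabla\rho_t .$$
Put $y=\int\Xi_t\rho_t$. Since $(I-M)^2M^{-1}\le D$, the last term is at most $2\sqrt{\theta\mathcal Iy}\le y+\theta\mathcal I$ in absolute value. Integrate in time. ∎

The next lemma compares the two semigroups through a slightly convex function. The convexity absorbs the error, so the inequality can be iterated without any loss other than the dissipation.

**Lemma 3.3.** *Assume Hypothesis 1. Let $0<\alpha\le1$ and $\phi(u)=u+\alpha(2u^2+u^4)$. For measurable $g$ with $|g|\le\frac12$ and any $\tau>0$,*
$$\int\phi(g)\rho_\tau\ge\int\phi(P_\tau g)\rho-\frac1\alpha\int_0^\tau\big(2\varepsilon+\Theta1_{\{t>\tau-s\}}\big)\mathcal I(t)\,dt. \tag{3.4}$$

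*Proof.* By bounded approximation we may take $g$ smooth. Put $u_t=P_{\tau-t}g$ and $\bar r=\min(r,\tau)$, and define
$$F_t=\frac1s\int_t^{t+s}P_{\bar r-t}(u_{\bar r}^2)\,dr,\qquad\Phi=u+\alpha(u^2+F+F^2).$$
We have $u_t^2\le F_t\le\frac14$ and $F_\tau=g^2$. Hence $\Phi_\tau=\phi(g)$ and $\Phi_0\ge\phi(P_\tau g)$. Moreover
$$(\partial_t+L)F_t=\frac{\mathcal V_t}s,\qquad \mathcal V_t=P_{\overline{t+s}-t}\big(u^2_{\overline{t+s}}\big)-u_t^2\ge0.$$
It follows that
$$\Xi\ge\alpha\big(2\Gamma(u)+2\Gamma(F)+\mathcal V/s\big).$$
Since $\nabla\Phi=(1+2\alpha u)\nabla u+\alpha(1+2F)\nabla F$, we also have
$$\Gamma_D(\Phi)\le8\big(\Gamma_D(u)+\Gamma_D(F)\big).$$
For $t\le\tau-s$, Lemma 3.1 and the convexity of $\Gamma_D$ bound this by $8\varepsilon\mathcal V/s\le8\varepsilon\Xi/\alpha$. For $t>\tau-s$, the inequality $\Gamma_D\le\Theta\Gamma$ bounds it by $4\Theta\Xi/\alpha$. Apply Lemma 3.2. ∎

*Proof of Theorem 2.1(iii).* First fix the observation times, and put $\tau_j=T_j-T_{j-1}$. For a word $\mathbf a$ of $j-1$ labels, let $\rho^{\mathbf a}$ be the sub-probability density of $X^M_{T_{j-1}}$ on the event that these labels are observed. Thus
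$$\rho^{\mathbf aa'}=1_{\{\ell_j(\mathbf a,\cdot)=a'\}}P^M_{\tau_j}\rho^{\mathbf a}. \tag{3.5}$$
Let $\mathcal I_j(t)$ be the sum of the dissipations of the $\rho^{\mathbf a}$ over all words of length $j-1$.

The quantity $\sum_{\mathbf a}\int\rho^{\mathbf a}_t\log\rho^{\mathbf a}_t$ starts at $\operatorname{Ent}(\nu|\mu)$. It is unchanged at an observation, because (3.5) splits each density into pieces with disjoint supports. By Jensen's inequality, its final value is at least minus the Shannon entropy of the labels given the times. Conditioning reduces Shannon entropy on average, so
$$\mathbb E\sum_{j=1}^n\int_0^{\tau_j}\mathcal I_j(t)\,dt\le\Sigma:=\operatorname{Ent}(\nu|\mu)+S. \tag{3.6}$$
The function $\mathcal I_j$ depends only on $\tau_1,\dots,\tau_{j-1}$, and $\mathbb P(t<\tau_j<t+s)\le\frac sT\mathbb P(\tau_j>t)$. Therefore
$$\mathbb E\sum_{j=1}^n\int_0^{\tau_j}\big(2\varepsilon+\Theta1_{\{t>\tau_j-s\}}\big)\mathcal I_j(t)\,dt\le\eta\Sigma. \tag{3.7}$$

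Let $\mathcal E$ be a set of histories, possibly depending on the times. Define backwards
$$g_n^{\mathbf a}(x)=1_{\mathcal E}(\mathbf a,x)-\tfrac12,\qquad g_j^{\mathbf a}=P_{\tau_{j+1}}g_{j+1}^{\mathbf aa'}\ \text{ on }\{\ell_j(\mathbf a,\cdot)=a'\}.$$
Then $\int P_{\tau_1}g_1\,d\nu=\mathbb P(\mathcal H\in\mathcal E)-\frac12$ for the fixed times.

Apply (3.4) to each triple $(g_j^{\mathbf a},\rho^{\mathbf a},\tau_j)$ and add the inequalities. By (3.5), the sum telescopes. Since $\phi(u)\ge u$ and $\phi(\pm\frac12)\le\pm\frac12+\alpha$, averaging over the times and using (3.7) gives
$$\mathbb P(\mathcal H\in\mathcal E)-\mathbb P(\mathcal H^M\in\mathcal E)\le\alpha+\frac{\eta\Sigma}\alpha .$$
If $\eta\Sigma\le1$, optimize over $\alpha$. Otherwise there is nothing to prove. ∎

*Proof of Theorem 2.1(iv).* The identity $\nabla P_sh(x)=\mathbb E_x[J_s^\top\nabla h(X_s)]$ and Hypothesis 1′ give $\Gamma_D(P_sh)\le\varepsilon P_s\Gamma(h)$. For smooth $g$, put $h_t=\log P_{T-s-t}e^g$ and $\Phi_t=-P_sh_t$ on $[0,T-s]$. Then $\Xi=P_s\Gamma(h)$, so Lemma 3.2 applies with $\theta=\varepsilon/4$. Together with Jensen's inequality, it yields
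$$\int g\,P_sP^M_{T-s}\rho\le\int\log(P_Te^g)\,\rho+\frac\varepsilon4\int_0^{T-s}\mathcal I(t)\,dt .$$
This extends to bounded measurable $g$.

Given a bounded function $\psi$ of the history, set $g_n^{\mathbf a}=\psi(\mathbf a,\cdot)$ and $g_j^{\mathbf a}=\log P_T\exp g_{j+1}^{\mathbf aa'}$ on $\{\ell_j(\mathbf a,\cdot)=a'\}$. The inequalities telescope as above. The total dissipation is still at most $\Sigma$, since the unbiased intervals do not increase $\int\rho\log\rho$. Hence
$$\mathbb E\,\psi(\mathcal H^M)\le\log\mathbb E\,e^{\psi(\mathcal H)}+\frac\varepsilon4\Sigma .$$
The variational formula for relative entropy concludes the proof. ∎

## 4. Localization

We now assume Hypothesis 2. Put $K_1=(3^dk)^2K$ and $n_0=5^d$. The operator norms of $H_A$ on $\ell^1$, $\ell^2$ and $\ell^\infty$ are at most $K_1$. For these norms, $H_A$ is $K_1$-Lipschitz with respect to the sup distance between configurations on the sites within distance one of $A$. Every site is within distance $R+1$ of at most $n_0$ cells of an $R$-partition.

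Let $H_t$ be matrices of range one and norm at most $K_1$, and let $\dot w=-H_tw$. Only the terms of order at least $m$ in the Dyson series reach distance $m$ from the support of $w_0$. The part of $w_t$ at that distance or more therefore has norm at most
$$\sum_{j\ge m}\frac{(K_1t)^j}{j!}\,|w_0|\le e^{3K_1t-m}|w_0|. \tag{4.1}$$

**Lemma 4.1.** *Let $H_t$ be a continuous family of such matrices on $\Lambda_0\subset\Lambda$. For each cell $Q$ of an $R$-partition, let $H^Q_t$ be such a family on $Q'\cap\Lambda_0$, with*
$$\|H^Q_t-(H_t)_{Q'\cap\Lambda_0}\|\le2K_1e^{3K_1t-R}.$$
*Let $\dot w=-H_tw$ with $w_0=v$, and $\dot w^Q=-H^Q_tw^Q$ with $w_0^Q=v_Q$. Then $\xi^Q=\dot w^Q+H_tw^Q$ is supported within distance $R+1$ of $Q$, and for $10K_1t\le R$,*
$$|\xi^Q_t|\le3K_1e^{4K_1t-R}|v_Q|,\qquad|w_t|^2\le2n_0\Big(\sum_Q|w^Q_t|^2+e^{-R}|v|^2\Big). \tag{4.2}$$

*Proof.* On $Q'$, the vector $\xi^Q$ is bounded using the assumption and $|w^Q_t|\le e^{K_1t}|v_Q|$. Outside $Q'$, it involves only the values of $w^Q$ at distance $R$ from $Q$, to which (4.1) applies. This gives the first bound. Duhamel's formula and the bounded overlap of the supports then give
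$$\Big|w_t-\sum_Qw^Q_t\Big|\le\sqrt{n_0}\,e^{4K_1t-R}|v|,$$
and the second bound follows. ∎

Let $Y^Q$ be the process started at $x$ whose coordinates in $Q''$ obey (1.1), with the same noise as $X$, and whose other coordinates are frozen. It is reversible for $\mu$. From now on, $w^Q$ denotes the solution of
$$\dot w^Q=-H_{Q'}(Y^Q_t)\,w^Q,\qquad w_0^Q=v_Q .$$

**Lemma 4.2.** *Let $10K_1s\le R$. Then (4.2) holds on $[0,s]$ with $H_t=H(X_t)$ and $w_t=J_tv$. Let $\chi^Q$ be adapted, uniformly Lipschitz processes with values in $[0,1]$, such that $\chi^Q_0=1$ and $\chi^Q_s=0$. Then*
$$\mathfrak m_s(x,v)\le2n_0\sum_Qs\,\mathbb E_x\int_0^s|\dot\chi^Q_t|^2|w^Q_t|^2dt+Ce^{-R}|v|^2. \tag{4.3}$$

*Proof.* Let $d_m(t)$ be the sup distance between $X_t$ and $Y^Q_t$ on the sites at distance more than $m$ from $\Lambda\setminus Q''$. The noise cancels on these sites. Hence $d_0(t)\le2K_1t$ and $d_m(t)\le K_1\int_0^td_{m-1}$, which gives
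$$d_{R-1}(t)\le2(K_1t)^R/R!\le2e^{3K_1t-R}.$$
This covers all the sites on which $H_{Q'}$ depends, so Lemma 4.1 applies.

The process $\sum_Q\chi^Qw^Q$ solves (2.1) with $a=-\sum_Q(\dot\chi^Qw^Q+\chi^Q\xi^Q)$, and vanishes at time $s$. The bounded overlap and (4.2) give (4.3). ∎

The last lemma turns a bound on the memory into a bias.

**Lemma 4.3.** *Let $p>0$. For each cell, let $\pi_Q\ge0$ be a bounded, upper semicontinuous, local function with $\mu(\pi_Q)\le p$. Suppose that*
$$\mathfrak m_s(x,v)\le C_0\sum_Q(p+\pi_Q(x))|v_Q|^2\quad\text{whenever }v=\textstyle\sum_Q\Pi_Qv .$$
*Then, for every $b>0$, there are smooth local biases with values in $[0,b]$ such that $B_Q\ge\frac12e^{b\beta}$ and Hypothesis 1 holds with $\varepsilon=3C_0\,p\,e^{b\beta}$.*

*Proof.* The function $\pi_Q$ is a decreasing limit of continuous functions of the same variables. So there is a smooth local function $\psi_Q\ge p+\pi_Q$ with $\mu(\psi_Q)\le3p$. With $\Theta=e^{b\beta}$, define $\delta f_Q$ by
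$$e^{-\beta\delta f_Q}=\frac1\Theta+\Big(1-\frac1\Theta\Big)\frac{\psi_Q}{\psi_Q+3p\Theta}.$$
The mean of this function is at most $2/\Theta$, and $e^{\beta\delta f_Q}-1\le3p\Theta/\psi_Q$. Since $D=\sum_Q(e^{\beta\delta f_Q}-1)\Pi_Q$, Hypothesis 1 follows. ∎

## 5. Proofs of Theorems 2.2, 2.3 and 2.4

### 5.1 Arbitrary landscapes: proof of Theorem 2.2

We may assume $\kappa\le K_1$. Let $x$ satisfy (2.5) for a cell $Q$, and put $\mathsf H=H_{Q''}(x)$. We first show that
$$\|e^{-t\mathsf H}\|_{\ell^\infty\to\ell^\infty}\le Ce^{-\kappa t/2}.$$
By symmetry, it suffices to bound the $\ell^1$ norm of a column. Let $m=\lceil(3K_1+\kappa)t\rceil$. By (4.1) in $\ell^1$, the entries at distance at least $m$ from the diagonal contribute at most $e^{-\kappa t}$. By Cauchy–Schwarz, the others contribute at most $(k(2m+1)^d)^{1/2}e^{-\kappa t}$. The bound follows.

Let $\gamma\le1$, $s=\gamma^2\beta/(24K_1)$ and $\widetilde W=\sqrt{2/\beta}\,W$. Let $\mathcal G$ be the event that, on every interval $[j,j+1]$ with integer $j\le s$, each coordinate of $\widetilde W$ in $Q''$ stays within $\gamma$ of its value at time $j$. Then $\mathbb P(\mathcal G^c)\le C\beta^{d+1}e^{-\gamma^2\beta/4}$.

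On $Q''$, the lifted displacement $y_t=Y^Q_t-x$ satisfies
$$y_t=e^{-t\mathsf H}\widetilde W_t+\int_0^te^{-(t-r)\mathsf H}\Big(\mathsf H(\widetilde W_t-\widetilde W_r)-\nabla_{Q''}f(x)-\mathsf q(y_r)\Big)dr,$$
where the Taylor remainder obeys $|\mathsf q(y)|_\infty\le K_1|y|_\infty^2$. On $\mathcal G$ we have $|\widetilde W_t-\widetilde W_r|_\infty\le\gamma(t-r+3)$. Thus
$$|y_t|_\infty\le C_1\Big(\gamma+\sup_{r\le t}|y_r|_\infty^2\Big),\qquad t\le s,$$
with $C_1$ depending only on $d,k,K,\kappa$.

Fix $\gamma$ so that $4C_1^2\gamma<1$ and $4C_1K_1\gamma\le\kappa$. By continuity, $|y_t|_\infty\le2C_1\gamma$ on $\mathcal G$, and so $H_{Q'}(Y^Q_t)\ge\kappa/2$. For large $\beta$ and $t\le s$, it follows that
$$\mathbb E_x|w^Q_t|^2\le\big(e^{-\kappa t}+e^{2K_1t}\mathbb P(\mathcal G^c)\big)|v_Q|^2\le2e^{-\kappa t}|v_Q|^2.$$
By Lemma 4.2, $\mathbb E_x|J_tv|^2\le Ce^{-\kappa t}|v|^2$ whenever $v$ is supported on cells satisfying (2.5).

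Every vector in the range of $D(x)^{1/2}$ has this support, and $D\le e^{b_0\beta}$. Choose $b_0=\kappa\gamma^2/(72K_1)$, so that $\kappa s=3b_0\beta$. Taking $t=s$ gives Hypothesis 1′, and (2.2) with $\tau=s-1$ gives Hypothesis 1. In both cases the constant is at most $C\beta e^{-2b_0\beta}\le e^{-b_0\beta}$. ∎

### 5.2 An explicit bias: proof of Theorem 2.3(a)

Let $\Lambda_r(i)$ be the ball of radius $r$ around $i$. Given the configuration outside this ball, the Gibbs density is proportional to $\exp(-\beta e_{\Lambda_r(i)})$. The function $e_{\Lambda_r(i)}$ has minimum zero and bounded gradient in the interior variables, so the normalizing constant is at least $C^{-1}\beta^{-k(2r+1)^d}$. Hence, for fixed $r$ and all $E\ge0$,
$$\mu\big(e_{\Lambda_r(i)}\ge E\big)\le C\beta^Ce^{-\beta E}. \tag{5.1}$$

Given $E\ge0$ and $r$, call a site $i$ *agitated* in the configuration $x$ if
$$e_{\Lambda_r(i)}(x)\ge E+1/r\quad\text{or}\quad|\partial_if(x)|\ge1/r .$$
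This is a closed condition on $x$.

**Lemma 5.1.** *Suppose that the equilibria with $e(z)\le E$ are uniformly stable. Then there are $\kappa>0$ and $r$ such that $H_A(x)\ge\kappa$ whenever no site within distance $2r$ of $A$ is agitated. This holds on $\mathbb Z^d$, and on $\Lambda$ for large $N$.*

*Proof.* Let $3\kappa$ be the stability constant, and fix $r_0$ with $dK_1/(2r_0+1)\le\kappa$. We claim that, for some $r\ge r_0$, the absence of agitated sites in $\Lambda_r(0)$ implies $H_{\Lambda_{r_0}(0)}\ge2\kappa$. Otherwise, take counterexamples with $r\to\infty$ and a limit point $z$ in the product topology. Then $z$ is an equilibrium with $e(z)\le E$, and $H_{\Lambda_{r_0}(0)}(z)$ has an eigenvalue at most $2\kappa$. This is a contradiction. The claim transfers to $\Lambda$ by periodic extension.

Let $w$ be supported in $A$. By the claim,
$$(2r_0+1)^{-d}\sum_iw_{\Lambda_{r_0}(i)}\cdot H\,w_{\Lambda_{r_0}(i)}\ge2\kappa|w|^2 .$$
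The left side is obtained from $w\cdot Hw$ by multiplying each nonzero entry of $H$ by a factor between $1-d/(2r_0+1)$ and $1$. By Schur's test, the two quantities differ by at most $\kappa|w|^2$. ∎

Apply the lemma with $E=0$. It shows that $E_*\ge1/r>0$.

On the compact set where the site $0$ is agitated, $e_{\Lambda_r(0)}$ is positive, hence larger than some $c_2>0$. Fix a smooth function $\zeta$ of the sites in $\Lambda_{r+1}(0)$, with values in $[0,1]$, which equals $1$ on that set and $0$ on $\{e_{\Lambda_r(0)}\le c_2\}$. Denote its translates by $\zeta_i$. With $R=\lceil\beta\rceil$, define
$$\delta f_Q=b\prod_{\operatorname{dist}(i,Q)\le2R+2r}(1-\zeta_i). \tag{5.2}$$
Let $\gamma$ and $b_0$ be given by Theorem 2.2 for this $\kappa$. Decreasing $c_2$ if necessary, we can also require $\zeta=1$ on $\{|\partial_0f|\ge\gamma\}$, by the same compactness argument.

Where $\delta f_Q>0$, condition (2.5) then holds by Lemma 5.1. Each coordinate enters a bounded number of factors, which bounds the derivatives. For $b<\min(b_0,c_2)$, estimate (5.1) gives
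$$1/B_Q\le e^{-b\beta}+C\beta^Ce^{-c_2\beta}\le2e^{-b\beta}.\qquad∎$$

### 5.3 The optimal exponent: proof of Theorem 2.3(b)

The idea is that a fluctuation of energy below $E_*$ keeps a region non-convex only for a bounded time.

Fix $E$ with $b+c<E<E_*$, and take $\kappa,r$ from Lemma 5.1. Put $t_0=1+4Er^2$. Choose an integer $t_1>t_0$ so large that, with $R_1=\lceil10K_1t_1\rceil$,
$$2n_0\big(e^{-2\kappa(t_1-t_0)+2K_1t_0}+e^{-R_1}\big)\le e^{-1}. \tag{5.3}$$
These numbers do not depend on $\beta$. Set $m=\lceil\beta E\rceil$, $s=mt_1+1$ and $R=\lceil10K_1s\rceil$.

Besides the cells, fix an $R_1$-partition of $\Lambda$ into boxes $A$. Let $A^+$ be the set of sites within distance $R_1+2r$ of $A$. For large $\beta$, if $A$ meets $Q'$, then the agitation of the sites of $A^+$ depends only on coordinates in $Q''$.

Consider the windows $[(j-1)t_1,jt_1]$ for $1\le j\le m$. Call a window *bad for $Q$* if, for some box $A$ meeting $Q'$, the process $Y^Q$ has an agitated site in $A^+$ during a total time at least $t_0$ within that window. Let $\pi_Q(x)$ be the probability, starting from $x$, that some window is bad for $Q$.

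The function $\pi_Q$ is local. It is upper semicontinuous by Fatou's lemma, because paths depend continuously on $x$ and the time spent in a closed set is an upper semicontinuous function of the path.

*Contraction.* In a window which is not bad, apply Lemma 4.1 with $\Lambda_0=Q'$, the $R_1$-partition, the matrices $H_{Q'}(Y^Q_t)$ and their principal submatrices. By Lemma 5.1, each submatrix is at least $\kappa$, except during a time at most $t_0$. By (5.3), $|w^Q|^2$ is multiplied by at most $e^{-1}$ across the window.

Let $\tau$ be the end of the first bad window, or $mt_1$ if there is none. This is a stopping time, and
$$\mathbb E_x|w^Q_\tau|^2\le\big(e^{-m}+e^{2K_1t_1}\pi_Q(x)\big)|v_Q|^2.$$
Taking $\chi^Q=\chi^\tau$ in (4.3) gives
$$\mathfrak m_s(x,v)\le Cs\sum_Q\big(e^{-\beta E}+\pi_Q(x)\big)|v_Q|^2. \tag{5.4}$$

*Probability of a bad window.* Start $Y^Q$ from $\mu$. If the box $A$ makes a window bad, then one of two events occurs in that window:

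1. during a time at least one, $e_{\Lambda_r(i)}\ge E$ for some $i\in A^+$;
2. the time integral of $\sum_{i\in A^+}|\partial_if(Y^Q_t)|^2$ is at least $4E$.

The first event has probability at most $C\beta^Ce^{-\beta E}$, by stationarity, Markov's inequality and (5.1).

For the second we use the standard Feynman–Kac bound [6, Appendix 1]. Expanding $\int|\partial_i\varphi-\frac\beta2\varphi\,\partial_if|^2\ge0$ and integrating by parts gives
$$\int\psi\varphi^2\le\beta^{-1}\sum_{i\in A^+}\int|\partial_i\varphi|^2,\qquad\psi=\sum_{i\in A^+}\Big(\frac\beta4|\partial_if|^2-\frac{kK}2\Big).$$
So the generator of $Y^Q$ plus $\psi$ is a nonpositive self-adjoint operator on $L^2(\mu)$. Consequently $\mathbb E_\mu\exp\int_0^{t_1}\psi(Y^Q_t)\,dt\le1$. Since $t_1|A^+|$ is bounded, the second event has probability at most $Ce^{-\beta E}$.

There are $O(\beta^{d+1})$ pairs of a box and a window. Hence $\mu(\pi_Q)\le p:=C\beta^Ce^{-\beta E}$. By (5.4), Lemma 4.3 provides the biases, with
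$$\varepsilon\le C\beta^Ce^{-\beta(E-b)}\le e^{-c\beta}.\qquad∎$$

### 5.4 Elastic crystals: proof of Theorem 2.4

Take $R=\lceil10K_1s\rceil$, and let $v_Q=\Pi_Qv$. The Poincaré inequality on the blocks gives
$$|u\cdot v_Q|\le l\,|v_Q|\,\mathcal D(u)^{1/2}\quad\text{for all }u. \tag{5.5}$$
Let $\mathcal U$ be the closure of the set of configurations which are not elastic on $Q'$, and let $\tau$ be its hitting time by $Y^Q$. Write $H_t=H_{Q'}(Y^Q_t)$. Up to time $\tau$, the norm $|w^Q_t|$ does not increase. We claim that
$$|w^Q_{s/2}|^2\le Cl^2s^{-\kappa^2}|v_Q|^2\quad\text{if }\tau\ge s/2. \tag{5.6}$$

Let $u$ solve $\dot u=H_tu$ on $[0,s/2]$ with $|u_{s/2}|=1$, and put $h(t)=\int_0^t\mathcal D(u_r)\,dr$. The energy identity gives $2\kappa h(s/2)\le1$. Furthermore,
$$\int_0^t(u_r-u_t)\cdot H_ru_r\,dr=-\tfrac12|u_0-u_t|^2\le0 .$$
By Cauchy–Schwarz, $\int_0^tu_r\cdot H_ru_r\,dr\le\int_0^tu_t\cdot H_ru_t\,dr$, and therefore $\kappa^2h(t)\le th'(t)$. It follows that $h(1)\le Cs^{-\kappa^2}$.

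Next, $\mathcal D(\dot u)\le4d|H_tu|^2\le4dK_1\kappa^{-1}\mathcal D(u)$. Gronwall's lemma then gives $\mathcal D(u_0)\le Ch(1)$. Since $u_{s/2}\cdot w^Q_{s/2}=u_0\cdot v_Q$, the claim follows from (5.5).

Apply (4.3) with $\chi^Q_t=\chi^\tau_t\min(1,2-2t/s)$. Before $\tau$, the derivative of $\chi^Q$ vanishes on $[0,s/2]$ and has size $2/s$ afterwards. On $[\tau,\tau+1]$ it is bounded, and $|w^Q|\le e^{K_1}|v_Q|$ there. Put $p=e^{-3b\beta}$, so that $l^2s^{-\kappa^2}\le4p$. By (5.6),
$$\mathfrak m_s(x,v)\le C\sum_Q\big(p+\pi_Q(x)\big)|v_Q|^2,\qquad\pi_Q(x)=s\,\mathbb P_x(\tau\le s).$$
The function $\pi_Q$ is local, and it is upper semicontinuous because $\mathcal U$ is closed.

To bound its mean, cut time into intervals of length $\min(1,\gamma/(4K))$. If $\mathcal U$ is hit during one of them, then either $Y^Q$ starts that interval within distance $\gamma/2$ of $\mathcal U$, or a coordinate of $\sqrt{2/\beta}\,W$ in $Q''$ moves by more than $\gamma/4$. Stationarity and Hypothesis 4 give
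$$\mu(\pi_Q)\le Cs^2R^de^{-c_3\beta},$$
with $c_3>0$ independent of $b$. For small $b$ and large $\beta$ this is at most $p$. Lemma 4.3 concludes the proof, with $\varepsilon\le Ce^{-2b\beta}\le e^{-b\beta}$. ∎

## 6. About the hypotheses

### 6.1 Hypothesis 1 for the original algorithm

Theorem 2.1 also applies to Voter's algorithm with a single clock. In fixed dimension, each well may be filled to any level below its first barrier, whatever the landscape elsewhere.

**Proposition 6.1.** *Fix a smooth $f$ and finitely many disjoint wells. Assume that each well is a connected component of a set $\{f<h\}$, and that its closure contains exactly one critical point, a nondegenerate minimum. Let $\delta f\ge0$ be smooth and vanish outside the wells. Assume that in each well $f+\delta f\le h-c_0$ wherever $\delta f>0$. Then, for $0<c<c_0$ and large $\beta$, the mobility $e^{-\beta\delta f}I$ satisfies Hypothesis 1 with $\varepsilon=e^{-c\beta}$ and $s=O(\beta)$.*

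*Proof.* Consider one well, and normalize its minimum value to $0$. For $\theta\in(0,1)$ and $a\ge1$, let $\Psi=a+e^{\theta\beta f}$. Then
$$L\Psi=\theta e^{\theta\beta f}\big(\Delta f-(1-\theta)\beta|\nabla f|^2\big).$$
On a small ball around the minimum, $H\ge\kappa$ and $|\nabla f|^2\ge2\kappa f$ for some $\kappa>0$. There $L\Psi$ is bounded above uniformly in $\beta$, so $L\Psi\le\kappa\Psi$ if $a$ is large. In the rest of the well, $L\Psi\le-c'\beta\Psi$ for some $c'>0$ and large $\beta$. Hence $e^{\kappa t}\Psi(X_t)|J_tv|^2$ is a supermartingale until $X$ leaves the well.

Take $s\ge1+\beta h/\kappa$, common to all wells, and let $\tau$ be the minimum of $s-1$ and the exit time. Then $e^{\kappa\tau}\Psi(X_\tau)\ge e^{\theta\beta h}$, and so
$$\mathbb E_x|J_\tau v|^2\le(a+1)e^{-\theta\beta(h-f(x))}|v|^2 .$$
Since $D(x)\le e^{\beta(h-f(x)-c_0)}$, the result follows from (2.2) with $\theta$ close to $1$. ∎

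### 6.2 Examples for Hypotheses 3 and 4

*Arbitrary coupling.* Suppose that $V\ge0$ vanishes only at $0$, where its Hessian is positive definite. Its other critical points are unrestricted. Let $z$ be a ground state, and let $a_n$ be its energy on the unit cubes contained in $\Lambda_n(0)$. The function $V$ is comparable to the squared distance to $0$. Replacing $z$ by $0$ on $\Lambda_n(0)$ therefore gives $a_{n+1}\le C(a_{n+1}-a_n)$. Since $a_n=O(n^d)$, this forces $z=0$, and Hypothesis 3 holds.

*Competing wells.* Let $f$ be $\sum_iU(x_i)$ plus a small multiple of an interaction of the form (2.6), where the global minima of $U$ are nondegenerate. In a ground state every $x_i$ is close to one of these minima, so Hypothesis 3 holds again.

*A crystal with slip.* Let $N$ be even and $f=\sum_{i\sim j}U(x_i-x_j)$, where $U$ is even, $U\ge U(0)=0$, and all zeros of $U$ are nondegenerate. Then $\mu$ is reflection positive through planes of sites. The chessboard estimate [2] states that a reflection invariant event $\mathcal E$ on the unit cube satisfies
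$$\mu(\mathcal E)\le\mu(\text{all translates of }\mathcal E\text{ occur})^{1/|\Lambda|}.$$
Let $\mathcal E$ be the event that some bond difference in the cube is at distance at least $\gamma$ from the zeros of $U$. If all its translates occur, then $f\ge c|\Lambda|$ for some $c>0$. Since $Z\ge(C\beta^k)^{-|\Lambda|}$, we obtain $\mu(\mathcal E)\le C\beta^ke^{-c\beta}$. For small $\gamma$, a union bound over the cubes meeting $A$ gives Hypothesis 4.

### 6.3 Optimality

Independent sites already show that a single clock cannot work, and that the exponent $E_*$ cannot be exceeded.

**Proposition 6.2.** *Let $k=1$ and $f(x)=E\sum_i\sin^2(2\pi x_i)$ with $E>0$, so that $E_*=E$.*

*(a) For any single bias with boost $B$, we have $\lambda_1^M/\lambda_1\le1/B+C_\beta|\Lambda|^{-1/2}$, where $C_\beta$ depends only on $\beta$ and $E$.*

*(b) For any biases in (1.3) and any cell $Q$, we have $\lambda^M_1/\lambda_1\le2e^{\beta E_*}/B_Q$.*

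*Proof.* The gap $\lambda_1$ equals that of a single site.

For (a), let $\varphi$ be a normalized one-site eigenfunction for $\lambda_1$, and put $u=|\Lambda|^{-1/2}\sum_i\varphi(x_i)$. Then $u$ has mean $0$ and variance $1$, while $\Gamma(u)$ has mean $\lambda_1$ and variance $O(1/|\Lambda|)$. Since $e^{-\beta\delta f}\le1$,
$$\lambda_1^M\le\int e^{-\beta\delta f}\,\Gamma(u)\le\lambda_1/B+O(|\Lambda|^{-1/2}).$$

For (b), take $i\in Q$. The function $\cos(2\pi x_i)$ has mean $0$ and variance at least $\frac12$, so $\lambda^M_1\le8\pi^2/(\beta B_Q)$. Comparison with the uniform measure on one circle gives $\lambda_1\ge4\pi^2\beta^{-1}e^{-\beta E}$. ∎

In this example, a single clock that reproduces the spectral gap with a small relative error has a boost close to one in large volume. By Theorem 2.3, local clocks reach every exponent below the limit $E_*$ imposed by part (b).

## References

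[1] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[2] M. Biskup, Reflection positivity and phase transitions in lattice spin models, in *Methods of Contemporary Mathematical Statistical Physics*, Lecture Notes in Math. 1970, Springer, 2009.

[3] G. Di Gesù, T. Lelièvre, D. Le Peutrec, B. Nectoux, Sharp asymptotics of the first exit point density, *Ann. PDE* 5 (2019).

[4] K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat semigroups, *J. Funct. Anal.* 125 (1994).

[5] S. Y. Kim, D. Perez, A. F. Voter, Local hyperdynamics, *J. Chem. Phys.* 139 (2013), 144110.

[6] C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[7] C. Le Bris, T. Lelièvre, M. Luskin, D. Perez, A mathematical formalization of the parallel replica dynamics, *Monte Carlo Methods Appl.* 18 (2012).

[8] F. Legoll, T. Lelièvre, Effective dynamics using conditional expectations, *Nonlinearity* 23 (2010).

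[9] T. Lelièvre, Mathematical foundations of accelerated molecular dynamics methods, arXiv:1801.05347.

[10] T. Lelièvre, D. Le Peutrec, B. Nectoux, Eyring–Kramers exit rates for the overdamped Langevin dynamics: the case with saddle points on the boundary, arXiv:2207.09284.

[11] T. Lelièvre, F. Nier, Low temperature asymptotics for quasi-stationary distributions in a bounded domain, *Anal. PDE* 8 (2015); arXiv:1309.3898.

[12] T. Lelièvre, G. A. Pavliotis, G. Robin, R. Santet, G. Stoltz, Optimizing the diffusion coefficient of overdamped Langevin dynamics, arXiv:2404.12087.

[13] E. H. Lieb, D. W. Robinson, The finite group velocity of quantum spin systems, *Comm. Math. Phys.* 28 (1972).

[14] S. J. Plimpton, D. Perez, A. F. Voter, Parallel algorithms for hyperdynamics and local hyperdynamics, *J. Chem. Phys.* 153 (2020), 054116.

[15] G. O. Roberts, O. Stramer, Langevin diffusions and Metropolis–Hastings algorithms, *Methodol. Comput. Appl. Probab.* 4 (2002).

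[16] A. Thalmaier, On the differentiation of heat semigroups and Poisson integrals, *Stochastics Stochastics Rep.* 61 (1997).

[17] A. F. Voter, Hyperdynamics: accelerated molecular dynamics of infrequent events, *Phys. Rev. Lett.* 78 (1997), 3908.
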